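\documentclass[aps,pra,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Perfect and Optimal Quantum Disentanglers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single unknown qubit that has been symmetrized with ancillas in a known state cannot be recovered perfectly. What changes when several of the systems carry the unknown state? We study $M$ copies of an unknown $d$-level state symmetrized with $N-M$ ancillas, and show that $L$ copies can be recovered {\em exactly and with certainty} if and only if $L\le 2M-N$. For all $M$, $N$, $L$ and $d$ we reduce the search for the optimal device to a concave maximization over a stochastic matrix. We solve it for $M=L=1$. For qubits the resulting device has a higher fidelity than the optimal universal disentangler of Bu\v{z}ek and Hillery on {\em every} input. When $m=M^2/N$ and $L$ are large and comparable, the best fidelity that can be guaranteed tends to $\min(1,m/L)^{d-1}$, against $[m/(m+L)]^{d-1}$ for measurements. We also find the limits of the optimal mean fidelities. Finally, we construct a probabilistic disentangler whose mean yield of exact copies is the largest possible.
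\end{abstract}

\maketitle

\section{Introduction}

Symmetrization has been proposed as a means of protecting quantum information \cite{Barenco}. If an unknown state is spread in this way over a register, it has to be collected again before it can be used. A device that does so is a quantum disentangler \cite{BH}. We consider systems of any dimension $d\ge2$ (qudits), and write the unknown state as
\begin{equation}
\ket\psi=\sqrt a\,\ket0+\sqrt b\,\ket\phi ,\qquad a+b=1,
\end{equation}
where $\ket0$ is a known reference state and $\ket\phi$ is a unit vector orthogonal to it. For a qubit $b=\sin^2(\vartheta/2)$ and $\ket\phi=e^{i\varphi}\ket1$.

Let $\ket{\phi^k}$ be the normalized symmetric state with $k$ qudits in $\ket\phi$ and all the others in $\ket0$. We call $k$ the number of excitations. The total number of qudits is not displayed, because it can be changed by an isometry that leaves the occupations of $\ket1,\dots,\ket{d-1}$ alone. For fixed $k$ these vectors span a space of dimension $D_k=\binom{k+d-2}{k}$, with projector $\Pi_k$. By Schur's lemma,
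\begin{equation}
\int\dd\phi\,\ket{\phi^k}\bra{\phi^l}=\delta_{kl}\,\Pi_k/D_k ,
\label{schur}
\end{equation}
where $\dd\phi$ is the invariant probability measure on unit vectors, including their phase.

Projecting $\ket\psi^{\otimes M}\ket0^{\otimes(N-M)}$ onto the symmetric subspace and normalizing gives
\begin{equation}
\ket\Psi=\sum_{k=0}^M\sqrt{w_k}\,\ket{\phi^k},\qquad
w_k=\frac{g_k\,a^{M-k}b^k}{Z},\qquad g_k=\binom Mk^2\Big/\binom Nk ,
\label{input}
\end{equation}
where $Z=\sum_kg_ka^{M-k}b^k$. An ideal disentangler would turn this state into
\begin{equation}
\ket\psi^{\otimes L}=\sum_{l=0}^L\sqrt{u_l}\,\ket{\phi^l},\qquad u_l=\binom Ll a^{L-l}b^l .
\label{target}
\end{equation}
We ignore the ancillas at the output, since they can be prepared afresh. A real device is a quantum channel $\Lambda$, and its fidelity ${\cal F}(\psi)$ is the expectation value of $\Lambda(\ket\Psi\bra\Psi)$ in the state (\ref{target}). We judge it by its {\em guaranteed} fidelity $\min_\psi{\cal F}(\psi)$, whose optimum we call ${\cal F}_*$, or by its mean fidelity
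\begin{equation}
\overline{\cal F}=\int_0^1\dd b\,p(b)\int\dd\phi\,{\cal F}(\psi).
\end{equation}
Here $p$ is any probability density. The uniform ensemble has $p(b)=(d-1)b^{d-2}$.

Bu\v{z}ek and Hillery \cite{BH} treated the case $d=2$, $M=L=1$, in which the ideal transformation is impossible for $N\ge2$. They showed that the best device with an input-independent fidelity reaches
\begin{equation}
\gamma_N^2=\frac{N+1}{2(N+1-\sqrt N)} .
\label{BHvalue}
\end{equation}
We examine their three kinds of device for the general state (\ref{input}). {\bf i)} One can measure the register and prepare the output from the result. {\bf ii)} One can process it coherently. We shall see that Eq.~(\ref{BHvalue}) can then be exceeded on all inputs at once, and that disentangling is perfect when the unknown qudits outnumber the ancillas by at least $L$. {\bf iii)} One can demand exact copies and let their number be random.

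The natural scale of the problem turns out to be $m=M^2/N$. By the {\em large-register limit} we mean that $d$ is fixed and
\begin{equation}
m\to\infty,\qquad M/N\to\mu\in[0,1],\qquad L/m\to\lambda\in(0,\infty).
\end{equation}
The results in this limit involve two functions of $b$,
\begin{equation}
r=\frac{2}{a+2\mu b+\Delta},\qquad
R=\frac{\dd (br)}{\dd b}=r+\frac{r-1}{\Delta},\qquad
\Delta=\sqrt{a^2+4\mu(1-\mu)ab}.
\label{rR}
\end{equation}
They obey $R\ge r\ge1$, and both equal $1$ at $b=0$.

Several earlier works bear on what follows. Fiur\'a\v{s}ek \cite{Fiurasek} studied the reverse process \cite{BH2} for two qubits and noticed that a simple swap, with minimum fidelity $0.9706$, always beats the universal entangler. The same value applies to disentangling at $N=2$. He also found a transition from the identity to a damping channel in another qubit problem. Our devices combine the number shifts familiar from phase-covariant channels \cite{GS} with Werner's cloner, and we use Werner's method of bounding fidelities \cite{Werner}. A hypergeometric expansion similar to ours underlies Chiribella's relation between estimation and cloning \cite{Chiribella}.

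Our limiting fidelities are products of factors known from the amplification of coherent states \cite{CX}, as local asymptotic normality \cite{GK} would suggest. Conversion rates for independent copies of a state under a symmetry group \cite{YT,KM}, and optimal cloners for group orbits \cite{Herasymenko}, have been obtained recently. Here the input is one entangled state and the inputs do not form an orbit, so we derive the limits directly.

\section{Measurement scenario}

We begin with a simple procedure, and then optimize over all measurements.

The device of Sec.~\ref{prob} produces a random number $j$ of exact copies of $\ket\psi$. Let us apply to them the covariant measurement with elements $\binom{j+d-1}{d-1}(\ket{\hat\psi}\bra{\hat\psi})^{\otimes j}\dd\hat\psi$ \cite{MP,Hayashi}, and prepare $\ket{\hat\psi}^{\otimes L}$. The fidelity of this step is $\binom{j+d-1}{d-1}/\binom{j+L+d-1}{d-1}$, which increases with $j$. We shall see that $j\ge m-m^{2/3}$ with probability at least $1-m^{-1/3}$, whatever the input. In the large-register limit the procedure therefore guarantees the fidelity
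\begin{equation}
{\cal F}^{meas}_*=(1+\lambda)^{-(d-1)} .
\label{measworst}
\end{equation}

\subsection{Optimal measurement}

Now allow an arbitrary generalized measurement on $\ket\Psi$, followed by the preparation of an arbitrary state. In the large-register limit the optimal mean fidelity of such procedures converges to
\begin{equation}
\overline{\cal F}^{\,meas}=\int_0^1\dd b\,p(b)\,\frac{R}{R+\lambda}\left(\frac r{r+\lambda}\right)^{d-2}.
\label{measmean}
\end{equation}
The proof is in Appendix A.6. The limit is attained, for every $p$, by the measurement with elements $\ket\Xi\bra\Xi\,\dd\hat b\,\dd\hat\phi$, where
\begin{equation}
\ket\Xi=\sum_{k=0}^M\sqrt{\frac{D_k\,w_k(\hat b)}{y_k}}\;\ket{\hat\phi^k},\qquad y_k=\int_0^1\dd b\,w_k(b).
\label{povm}
\end{equation}
One then prepares $L$ copies of the state with parameters $\hat b,\hat\phi$. Concentrating $p$ near $b=0$ in Eq.~(\ref{measmean}) shows that no measurement can guarantee more than Eq.~(\ref{measworst}).

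\section{Quantum scenario}

We first identify a family of devices that contains an optimal one for each of our criteria. Choose probabilities $q(l|k)$ for turning $k\le M$ excitations into $l\le L$, and put $q=0$ outside this range. The device records the shift $s=l-k$ but not $k$ itself, so that coherence between different $k$ survives. Let $A_1,\dots,A_{d-1}$ be the annihilation operators of the excited levels, and let ${\bf n}$ run over multi-indices with $|{\bf n}|=|s|$. The Kraus operators are
\begin{align}
K_{s,{\bf n}}&=\sum_k\left[\frac{q(k+s|k)}{{\bf n}!\,\binom{k+s+d-2}{s}}\right]^{1/2}(A^\dagger)^{\bf n}\,\Pi_k &&(s\ge0),\nonumber\\
K_{s,{\bf n}}&=\sum_k\left[\frac{q(k+s|k)}{{\bf n}!\,\binom{k}{|s|}}\right]^{1/2}A^{\bf n}\,\Pi_k &&(s<0).
\label{shift}
\end{align}
The fidelity of this {\em shift device} does not depend on $\phi$, and equals
\begin{equation}
{\cal F}_q(b)=\sum_s\Big(\sum_k\sqrt{w_k\,q(k+s|k)\,u_{k+s}\,\chi_{k,k+s}}\Big)^2,\qquad \chi_{kl}=\min(1,D_k/D_l).
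\label{Fq}
\end{equation}
We prove in Appendix A.1 that for {\em every} channel there is a matrix $q$ such that $\int\dd\phi\,{\cal F}(\psi)\le{\cal F}_q(b)$ for all $b$. Consequently, for all $M$, $N$, $L$ and $d$,
\begin{equation}
{\cal F}_*=\max_q\min_b{\cal F}_q(b),\qquad \max_\Lambda\overline{\cal F}=\max_q\int_0^1\dd b\,p(b)\,{\cal F}_q(b).
\label{reduction}
\end{equation}
Both maximizations are concave, since ${\cal F}_q$ is a nonnegative combination of terms $\sqrt{q(l|k)q(l'|k')}$. Their size does not depend on $d$.

\subsection{State-independent guarantees}

Consider first $M=L=1$. With $t=b/a$, $\eta=q(0|0)$, $\zeta=q(1|1)$ and $D_1=d-1$, Eq.~(\ref{Fq}) reads
\begin{equation}
{\cal F}_q=\frac{(\sqrt{N\eta}+\sqrt\zeta\,t)^2+t\,[N(1-\eta)/D_1+1-\zeta]}{(N+t)(1+t)} .
\label{Fone}
\end{equation}
For qubits the choice $\eta=\zeta=\gamma_N^2$ reproduces the constant (\ref{BHvalue}). The optimum, derived in Appendix A.2, has $\zeta=1$ instead. Its value is
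\begin{equation}
{\cal F}_*=\begin{cases}
\dfrac{4\sqrt N}{(1+\sqrt N)^2}, & N\le4D_1^2,\\[3mm]
\displaystyle\min_{t\ge t_0}\ \frac{t^3/(t-D_1)+Nt/D_1}{(N+t)(1+t)}, & N>4D_1^2,
\end{cases}
\label{minimax}
\end{equation}
where $t_0=D_1\sqrt N/(\sqrt N-D_1)$. In the first case $\eta=1$, and the device simply swaps the state into one qudit. In the second case the swap is followed by damping {\em away from} the reference state, with $\sqrt\eta=D_1t/[\sqrt N(t-D_1)]$ at the minimizing $t$. For large $N$,
\begin{equation}
{\cal F}_*=\frac1d+\frac{2(d-1)}{d^{3/2}\sqrt N}+O(1/N).
\label{largeN}
\end{equation}

For qubits ${\cal F}_*>\gamma_N^2$ for every $N\ge2$. For example, at $N=4$ the two values are $8/9$ and $5/6$. For large $N$ the advantage over a random guess is $1/\sqrt{2N}$ in place of $1/(2\sqrt N)$. This does not contradict Ref.~\cite{BH}, where the fidelity is required to be exactly constant. It shows that this requirement lowers the fidelity for every input.

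With more than one unknown qudit the obstruction can disappear altogether. Take $M=2$ and $N=3$. The isometry
\begin{equation}
\ket{\phi^0}\to\ket0\ket0,\qquad
\ket{\phi^1}\to\tfrac{\sqrt3}{2}\ket\phi\ket0+\tfrac12\ket0\ket\phi,\qquad
\ket{\phi^2}\to\ket\phi\ket\phi
\end{equation}
sends $\ket\Psi$ to a multiple of $\ket\psi\otimes(\sqrt a\ket0+\sqrt{b/3}\ket\phi)$. The first qudit is a perfect copy. In general, in every dimension,
\begin{equation}
{\cal F}_*=1\quad\Longleftrightarrow\quad L\le 2M-N .
\label{perfect}
\end{equation}
This is our main result: {\em a perfect, deterministic and universal disentangler exists precisely when the unknown qudits are in the majority, and each ancilla costs exactly one copy}. The device is constructed in Sec.~\ref{prob}, and Appendix A.3 shows that no further copy can be obtained.

Far fewer unknown qudits are needed if a small error is tolerated. Let $h=\binom{N-M}{M}/\binom NM$, which is at most $e^{-m}$. For $L=1$ and all $M$, $N$ and $d$ we show in Appendix A.3 that
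\begin{equation}
\frac{h^4}4\le1-{\cal F}_*\le h,\qquad \frac1d\le{\cal F}_*\le\frac1d+\sqrt{(d-1)m}.
\label{onecopy}
\end{equation}
For $N\ge2M$ we have $h\ge[1-M/(N-M+1)]^M$, so $h$ stays away from zero if $m$ is bounded and $N\to\infty$. The threshold is therefore $M\sim\sqrt N$. As $N\to\infty$, one copy can be recovered with fidelity tending to unity if and only if $m\to\infty$. If $m\to0$, the guaranteed fidelity falls to that of a random guess.

To obtain many copies, we extract $j$ exact copies as in Sec.~\ref{prob} and keep $j'=\min(j,\lfloor m\rfloor)$ of them. If $j'\ge L$ we output $L$ of these. Otherwise we use Werner's cloner, whose fidelity is $\binom{j'+d-1}{d-1}/\binom{L+d-1}{d-1}$ for every state \cite{Werner}. In the large-register limit $j'/m\to1$ in probability, uniformly in $\psi$. The fidelity thus becomes input-independent and tends to
\begin{equation}
\lim{\cal F}_*=\min(1,1/\lambda)^{d-1}.
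\label{worst}
\end{equation}
That no device guarantees more follows from Eq.~(\ref{mean}) below, on concentrating $p$ near $b=0$.

\subsection{State-dependent devices}

For $M=L=1$ and the uniform ensemble, the swap maximizes the mean fidelity of qubits \cite{BH}. This remains true in every dimension (Appendix A.2).

For large registers, a good device should adapt the shift to the input. The number of excitations provides an estimate of $b$, namely
\begin{equation}
\beta_k=\frac{k(N-k)}{k(N-k)+(M-k)^2},\qquad 0<k<M .
\label{beta}
\end{equation}
Let $\kappa(b)$ be the inverse of this increasing function of $k$. For $q(\cdot|k)$ we take a normal distribution, rounded to the nearest integer in $[0,L]$, with
\begin{equation}
\text{mean}=L\beta_k,\qquad \text{variance}=L\beta_k(1-\beta_k)\left|1-L/\kappa'(\beta_k)\right| .
\label{kernel}
\end{equation}
The rows $k=0$ and $k=M$ are arbitrary. In Appendix A.5 we prove that in the large-register limit the optimal mean fidelity over all channels converges to
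\begin{equation}
\overline{\cal F}=\int_0^1\dd b\,p(b)\,\Phi(b),\qquad
\Phi(b)=\min\Big(1,\frac R\lambda\Big)\,\min\Big(1,\frac r\lambda\Big)^{d-2}.
\label{mean}
\end{equation}
For $\mu<1$ the device (\ref{kernel}) attains this limit for every $p$. For $\mu=1$ we have $r=R=1$, and the device of the previous subsection attains it. The value (\ref{mean}) is always strictly larger than the measurement value (\ref{measmean}).

Qubits behave differently from all other qudits. For $d\ge3$ we have $\Phi=1$ when $\lambda\le r$, while for $d=2$ the weaker condition $\lambda\le R$ suffices. Thus $mR(b)$ is the number of almost perfect qubits available from a given input. For $\mu>0$ its average over the Bloch sphere is
\begin{equation}
m\int_0^1\dd b\,R=m\,r(1)=m/\mu\simeq M .
\end{equation}
In this sense symmetrization loses no qubits on average.

As an example, take qubits with $N=2M$ and $L=M$. Then $r=2/(1+\sqrt a)$, $R=1/\sqrt a$ and $\lambda=2$. The guaranteed fidelity tends to $1/2$ and the uniform mean to $3/4$. The best measurements give $1/3$ and $1-\frac12\ln3\approx0.45$, respectively.

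\section{Probabilistic disentangler}
\label{prob}

Fix $M$ of the $N$ positions, and choose another set of $M$ positions at random. The two sets share exactly $j$ positions with probability
\begin{equation}
H_j=\binom Mj\binom{N-M}{M-j}\Big/\binom NM .
\end{equation}
This distribution has mean $m$ and variance at most $m$. It is positive precisely for $\max(0,2M-N)\le j\le M$, and $H_0=h$. A given $k$-element subset of the fixed set lies in the random set with probability $\binom Mk/\binom Nk$. Counting such subsets gives $\sum_jH_j\binom jk=g_k$, or
\begin{equation}
G(t)\equiv\sum_kg_kt^k=\sum_jH_j(1+t)^j .
\label{G}
\end{equation}
It follows that the operators
\begin{equation}
B_j=\sum_{k=0}^j\sqrt{H_j\binom jk\Big/g_k}\;\Pi_k ,
\label{Bj}
\end{equation}
where $B_j$ has a register of $j$ qudits as its output, satisfy $\sum_jB_j^\dagger B_j=\sum_{k\le M}\Pi_k$. They therefore describe a measurement. Applying them to Eq.~(\ref{input}) we find
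\begin{equation}
B_j\ket\Psi=\sqrt{P_j}\;\ket\psi^{\otimes j},\qquad P_j=H_j\,a^{M-j}/Z .
\end{equation}
Each outcome $j$ leaves $j$ exact copies of the unknown state. Outcomes below $2M-N$ never occur, which proves the ``if'' part of Eq.~(\ref{perfect}).

The ratio $P_j/H_j$ is nondecreasing in $j$. Hence for every input the number of copies stochastically dominates the distribution $H_j$. In particular $P_0\le h$, and Chebyshev's inequality gives $j\ge m-m^{2/3}$ with probability at least $1-m^{-1/3}$. The mean yield is
\begin{equation}
\bar j=\frac{(1+t)\,G'(t)}{G(t)}=\frac1b\sum_kk\,w_k\ \ge\ \frac{M^2}N ,\qquad t=b/a,
\label{yield}
\end{equation}
with equality at $b=0$. For $M=1$ it equals $1/(Na+b)$, the success probability of the network in Ref.~\cite{BH}.

This yield is optimal. Consider any device that announces a number and delivers that many exact copies. We show in Appendix A.3 that its mean yield, averaged over $\phi$, is at most $\bar j$ for every $b$. The device (\ref{Bj}) is thus optimal for every $p$, and $M^2/N$ is the largest mean yield that can be guaranteed.

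For large registers $\bar j\simeq mr(b)$ when $0<b<1$. Comparison with Eq.~(\ref{mean}) shows that for $d\ge3$ nothing is gained by accepting a vanishing error. For qubits it raises the yield from $mr$ to $mR$.

\section{Conclusion}

The impossibility of perfect disentangling holds only while the ancillas are at least as numerous as the unknown qudits. Otherwise $2M-N$ copies can be recovered exactly and with certainty. If the number of copies may fluctuate, or a vanishing error is allowed, the guaranteed number rises to $M^2/N$. For one unknown qudit we have found the best guaranteed fidelity in every dimension, and for qubits it exceeds that of the optimal universal device. For general finite $M$ and $L$ the optimum is given by Eq.~(\ref{reduction}), for which we have no closed form. For large registers it is given by Eqs.~(\ref{worst}) and (\ref{mean}).

\section*{Appendix: Proofs of optimality}
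\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1 Shift devices}

In the occupation basis ${\bf k}$, with $|{\bf k}|=k$, we have for $s\ge0$
\begin{equation}
\sum_{|{\bf n}|=s}\prod_i\binom{k_i+n_i}{n_i}=\binom{k+s+d-2}{s},\qquad
\sum_{|{\bf n}|=s}\prod_i\binom{k_i}{n_i}=\binom ks .
\end{equation}
The products are the eigenvalues of $A^{\bf n}(A^\dagger)^{\bf n}/{\bf n}!$ and $(A^\dagger)^{\bf n}A^{\bf n}/{\bf n}!$. Hence $\sum_{\bf n}K_{s,{\bf n}}^\dagger K_{s,{\bf n}}=\sum_kq(k+s|k)\Pi_k$ for either sign of $s$, and Eq.~(\ref{shift}) defines a channel.

Next, $A_i\ket{\phi^k}=\sqrt k\,\phi_i\ket{\phi^{k-1}}$, and $\binom{k+s}s/\binom{k+s+d-2}s=D_k/D_{k+s}$ for $s\ge0$. This gives
\begin{equation}
\bra{\phi^{k+s}}K_{s,{\bf n}}\ket{\phi^k}=\sqrt{q(k+s|k)\,\chi_{k,k+s}}\;\sqrt{|s|!/{\bf n}!}\;\phi^{\bf n},
\end{equation}
with $\phi^{\bf n}$ conjugated when $s\ge0$. The last two factors do not depend on $k$, and their squared moduli sum to one over ${\bf n}$. Equation (\ref{Fq}) follows.

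Now let $\Lambda$ be any channel, with Kraus operators $K_\nu$. Put $\xi_{kl}(\nu,\phi)=\bra{\phi^l}K_\nu\ket{\phi^k}$, and use the norm $\|\xi\|^2=\sum_\nu\int\dd\phi\,|\xi|^2$. Under $\phi\to e^{i\theta}\phi$ the function $\xi_{kl}$ is multiplied by $e^{i(k-l)\theta}$, so functions with different $l-k$ are orthogonal. By the triangle inequality,
\begin{equation}
\int\dd\phi\,{\cal F}=\sum_s\Big\|\sum_k\sqrt{w_ku_{k+s}}\,\xi_{k,k+s}\Big\|^2
\le\sum_s\Big(\sum_k\sqrt{w_ku_{k+s}}\,\|\xi_{k,k+s}\|\Big)^2 .
\label{triangle}
\end{equation}
Define $q(l|k)=\Tr[\Pi_l\Lambda(\Pi_k)]/D_k$, so that $\sum_lq(l|k)\le1$. In the expression
\begin{equation}
\|\xi_{kl}\|^2=\int\dd\phi\,\Tr\big[\ket{\phi^l}\bra{\phi^l}\,\Lambda(\ket{\phi^k}\bra{\phi^k})\big]
\end{equation}
we may bound either pure state by its projector $\Pi$ and integrate the other with Eq.~(\ref{schur}). The two bounds are $q(l|k)$ and $q(l|k)D_k/D_l$. Thus $\|\xi_{kl}\|^2\le q(l|k)\chi_{kl}$, and Eq.~(\ref{triangle}) is at most ${\cal F}_q(b)$. Increasing the entries of $q$ until it is stochastic can only increase ${\cal F}_q$.

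\subsection*{A.2 One unknown qudit}

The swap has fidelity $(\sqrt N+t)^2/[(N+t)(1+t)]$. This decreases up to $t=\sqrt N$ and increases afterwards, with minimum $4\sqrt N/(1+\sqrt N)^2\ge1/N$. Since ${\cal F}_q=\eta$ at $t=0$, an optimal device has $N\eta\ge1$. The $\zeta$ derivative of the numerator in Eq.~(\ref{Fone}) is then
\begin{equation}
t\big(\sqrt{N\eta/\zeta}-1+t\big)>0\qquad(t>0),
\label{dzeta}
\end{equation}
so we may put $\zeta=1$.

The fidelity is now continuous, and concave in $\eta$. For $f\le1$ the condition ${\cal F}_q\le f$ is a quadratic inequality in $t$ with leading coefficient $1-f\ge0$. Its solutions form an interval, so ${\cal F}_q$ is quasiconvex in $b$. By Sion's theorem \cite{Sion}, maximum and minimum commute for a continuous concave--quasiconvex function on a product of compact intervals. Thus ${\cal F}_*=\min_b\max_\eta{\cal F}_q$.

The numerator equals $N\eta(1-t/D_1)+2t\sqrt{N\eta}+t^2+Nt/D_1$. For $t\le t_0$ it is largest at $\eta=1$, where we set $t_0=\infty$ if $\sqrt N\le D_1$. For $t>t_0$ it is largest at $\sqrt\eta=D_1t/[\sqrt N(t-D_1)]$, with value $t^3/(t-D_1)+Nt/D_1$.

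If $N\le4D_1^2$, then $\sqrt N\le t_0$. The swap is then the best device at its own worst input, and so is optimal. If $N>4D_1^2$, the fidelity of the swap decreases on $[0,t_0]$, and the minimum lies in $t\ge t_0$. This proves Eq.~(\ref{minimax}). At the minimizing $t$ the maximizing $\eta$ is unique, so it is the optimal one.

The function minimized in Eq.~(\ref{minimax}) is at least $t/[D_1(1+t)]$, which is increasing and equals $1/d$ at $t=D_1$. For $t=D_1+\delta$ with $\delta$ of order $N^{-1/2}$ the function is
\begin{equation}
\frac1d+\frac{\delta}{D_1d^2}+\frac{D_1^3}{dN\delta}+O(1/N).
\end{equation}
The minimum therefore has $\delta=O(N^{-1/2})$. The best choice, $\delta=D_1^2\sqrt{d/N}$, exceeds $t_0-D_1$ for large $N$ and gives Eq.~(\ref{largeN}).

For qubits with $N\ge2$, start from $\eta=\zeta=\gamma_N^2$, which satisfies $1/N<\gamma_N^2<1$. By Eq.~(\ref{dzeta}), raising $\zeta$ to $1$ strictly increases the fidelity for all $b>0$. Near $b=0$ we have $\partial_\eta{\cal F}_q>0$. By compactness, a small increase of $\eta$ then makes ${\cal F}_q>\gamma_N^2$ on all of $[0,1]$. Hence ${\cal F}_*>\gamma_N^2$.

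Finally, at $\eta=\zeta=1$ we have $\partial_\zeta{\cal F}_q\ge0$ and
\begin{equation}
\partial_\eta{\cal F}_q\ge\frac{Na}{Na+b}\Big(a-\frac b{D_1}\Big).
\end{equation}
Both factors increase with $a$, and the second has zero mean in the uniform ensemble. The product therefore has nonnegative mean. By concavity the swap maximizes the mean fidelity.

\subsection*{A.3 Exact and nearly exact copies}

Put $\ket z=\sqrt t\,\ket\phi$. The unnormalized input $\ket{\tilde\Psi}=\sum_k\sqrt{g_kt^k}\ket{\phi^k}$ is a polynomial in the components of $z$, and its squared norm is $G(t)$. If a device delivers only exact copies, each of its Kraus operators satisfies
\begin{equation}
K_\nu\ket{\tilde\Psi}=f_\nu(z)\,(\ket0+\ket z)^{\otimes j_\nu}.
\end{equation}
Taking the overlap with $\ket0^{\otimes j_\nu}$ shows that $f_\nu$ is a polynomial. Its homogeneous parts are orthogonal under $\dd\phi$, so $Q_\nu(t)=\int\dd\phi\,|f_\nu|^2$ is a polynomial in $t$ with nonnegative coefficients. Conservation of probability gives
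\begin{equation}
G(t)=\sum_\nu Q_\nu(t)(1+t)^{j_\nu}.
\label{conserve}
\end{equation}

If every $j_\nu$ equals $L$, then $(1+t)^L$ divides $G$. By Eq.~(\ref{G}) the order of the zero of $G$ at $t=-1$ is exactly $\max(0,2M-N)$. This completes the proof of Eq.~(\ref{perfect}).

In general, the probability of $\nu$ averaged over $\phi$ is $Q_\nu(1+t)^{j_\nu}/G$. Differentiating Eq.~(\ref{conserve}) and using $Q_\nu'\ge0$ gives
\begin{equation}
\sum_\nu j_\nu Q_\nu(t)(1+t)^{j_\nu}\le(1+t)\,G'(t).
\end{equation}
The mean yield is therefore at most the value (\ref{yield}). The case $b=1$ follows by continuity.

It remains to prove Eq.~(\ref{onecopy}). The bound $1-{\cal F}_*\le h$ follows from $P_0\le h$, and ${\cal F}_*\ge1/d$ from a random guess. Since $\binom Mk/\binom Nk\le(M/N)^k$, we have $G(t)\le e^{mt}$ for $t\ge0$. Also $h\le(1-M/N)^M\le e^{-m}$.

The orthogonal states $(\ket0\pm\ket1)/\sqrt2$ lead to inputs with overlap $G(-1)/G(1)\ge he^{-m}\ge h^2$. Measuring the output of the optimal device identifies the sign with error at most $1-{\cal F}_*$. Two equiprobable pure states with overlap $x$ cannot be distinguished with error below $(1-\sqrt{1-x^2})/2\ge x^2/4$ \cite{Helstrom}. Hence $1-{\cal F}_*\ge h^4/4$.

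Lastly, take an orthonormal basis of states that all have $a=1/d$. Each corresponding input is within trace distance $\sqrt{1-1/G(d-1)}\le\sqrt{(d-1)m}$ of the fixed state $\ket{\phi^0}$. A fixed output has average fidelity $1/d$ with this basis, which gives the last inequality.

\subsection*{A.4 Gaussian approximation}

From now on we work in the large-register limit. All estimates in this subsection are uniform for $b$ in compact subintervals of $(0,1)$.

By Eq.~(\ref{beta}), $\kappa(b)$ solves $f(\kappa)=\ln(b/a)$, where $f(k)=\ln[k(N-k)/(M-k)^2]$. Writing $\kappa=mbr$, this becomes
\begin{equation}
\mu^2b\,r^2-(a+2\mu b)\,r+1=0 ,
\label{quadratic}
\end{equation}
with $M/N$ in place of $\mu$. The root (\ref{rR}) is the relevant one, because $\Delta\ge a$ gives $\kappa/M=\mu br\le\mu b/(\mu b+a)<1$. Implicit differentiation of Eq.~(\ref{quadratic}) yields the second form of $R$ in Eq.~(\ref{rR}). The inequality $\Delta\le a+2(1-\mu)b$ then gives $R\ge r\ge1$. Since $r$ is smooth for $0\le\mu\le1$ and $b<1$,
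\begin{equation}
\kappa=m[br+o(1)],\qquad\kappa'=m[R+o(1)],\qquad\kappa''=O(m).
\end{equation}

The weights obey
\begin{equation}
\ln\frac{w_{k+1}}{w_k}=\ln\frac{(M-k)^2\,b}{(k+1)(N-k)\,a}=f(\kappa)-f(k)-\ln\Big(1+\frac1k\Big).
\label{ratio}
\end{equation}
Here $f'(\kappa)=1/(ab\kappa')$, and $f''=O(m^{-2})$ near $\kappa$. For $k-\kappa=O(\sqrt m)$, Eq.~(\ref{ratio}) therefore equals $-(k-\kappa)/(ab\kappa')+O(1/m)$. Summing over $k$ shows that $w_k$ has a Gaussian shape in this range. The middle expression in Eq.~(\ref{ratio}) decreases with $k$, so the decay outside this range is at least geometric. Normalization then fixes the prefactor. If ${\cal N}_v$ denotes the centered normal density of variance $v$, and $x=(k-\kappa)/\sqrt m$, we obtain
\begin{equation}
\sqrt m\,w_k={\cal N}_{Rab}(x)+o(1),\qquad \sqrt m\,w_k\le Ce^{-c|x|},
\label{gauss}
\end{equation}
uniformly in $k$, with constants $C,c>0$.

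The same statements hold for $u_l$, with center $Lb$ and with $\lambda$ in place of $R$. By dominated convergence they also hold for the convolution $(w*u)_n$, with center $\kappa+Lb$ and with $R+\lambda$ in place of $R$.

We call $k$ and $l$ {\em typical} for $b$ if $|k-\kappa|\le m^{2/3}$ and $|l-Lb|\le m^{2/3}$. The other values have total weight $o(1)$. For typical values,
\begin{equation}
D_k\simeq\frac{(mbr)^{d-2}}{(d-2)!},\qquad \chi_{kl}\to\chi(b)\equiv\min(1,r/\lambda)^{d-2}.
\label{typical}
\end{equation}
For a closed interval $I\subset(0,1)$, let $W_I$ be the set of $k$ that are typical for some $b\in I$. It has $m\int_IR\,\dd b+o(m)$ elements.

Both upper bounds below have the form
\begin{equation}
\limsup\int_I\dd b\int\dd\phi\,{\cal F}\le\int_I\dd b\,\Theta(b)+O(|I|^2),
\label{local}
\end{equation}
where $\Theta$ is the claimed limiting fidelity and the last term is uniform on compact subintervals. Subdividing $I$ removes that term. Since $0\le{\cal F},\Theta\le1$, approximating $p$ by step functions then gives $\limsup\overline{\cal F}\le\int p\,\Theta\,\dd b$.

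\subsection*{A.5 Large registers: quantum devices}

For nonnegative sequences $w'$ and $u'$, define
\begin{equation}
S(w',u')=\sum_s\Big(\sum_k\sqrt{w'_k\,q(k+s|k)\,u'_{k+s}}\Big)^2 .
\end{equation}
The Cauchy--Schwarz inequality can be applied to the inner sum in two ways, and gives
\begin{equation}
S\le\|w'\|_1\|u'\|_1,\qquad S\le\|w'\|_1\sum_{k:\,w'_k>0}\sum_lq(l|k)\,u'_l .
\label{CS}
\end{equation}
Let $w'$ and $u'$ be the typical parts of $w$ and $u$. By the first bound and the triangle inequality, dropping the other terms changes $\sqrt{{\cal F}_q}$ by $o(1)$. Thus ${\cal F}_q=\chi(b)S(w',u')+o(1)$, uniformly in $q$.

The first bound also gives $S\le1$. The second, together with $\int_0^1u_l\,\dd b=1/(L+1)$, gives
\begin{equation}
\int_I\dd b\,S\le\frac{|W_I|}{L+1}\to\frac1\lambda\int_I\dd b\,R .
\end{equation}
In view of Appendix A.1, this proves Eq.~(\ref{local}) with $\Theta=\Phi$ for arbitrary channels.

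For attainability, let $\mu<1$. Then $R$ is analytic and nonconstant, because $R(0)=1<\int_0^1R\,\dd b$. Hence $\tau=\lambda/R(b)\ne1$ for almost every $b$. Fix such a $b$, put $v=mRab$, and write
\begin{equation}
k=\kappa+\sqrt v\,x,\qquad k+s=Lb+\sqrt v\,(x+\sigma).
\end{equation}
For bounded $x$, the distribution (\ref{kernel}) has mean $Lb+\tau\sqrt v\,x+o(\sqrt v)$ and variance $v\tau|1-\tau|+o(v)$. We regard the sums in Eq.~(\ref{Fq}) as integrals of nonnegative step functions. Equation (\ref{gauss}) and Fatou's lemma give
\begin{equation}
\liminf{\cal F}_q(b)\ge\chi(b)\int\dd\sigma\left[\int\dd x\sqrt{{\cal N}_1(x)\,{\cal N}_{\tau|1-\tau|}\big(\sigma+(1-\tau)x\big)\,{\cal N}_\tau(x+\sigma)}\right]^2 .
\end{equation}
For $\tau<1$ the product under the root equals ${\cal N}_\tau(x+\sigma)^2{\cal N}_{1-\tau}(\sigma)$. For $\tau>1$ it equals $\tau^{-1}{\cal N}_1(x)^2{\cal N}_{\tau-1}(\sigma)$. The integral is therefore $\min(1,1/\tau)$, and $\liminf{\cal F}_q(b)\ge\Phi(b)$. A further use of Fatou's lemma, in the variable $b$, completes the proof of Eq.~(\ref{mean}).

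\subsection*{A.6 Large registers: measurements}

Suppose that the measurement has elements $E_\nu$ and that the state $\rho_\nu$ is prepared. Let $\Pi_I=\sum_{k\in W_I}\Pi_k$. For $b\in I$, replacing $\ket\Psi$ by $\Pi_I\ket\Psi$ changes the fidelity by $o(1)$. Therefore
\begin{equation}
\int_I\dd b\int\dd\phi\,{\cal F}=\sum_\nu\Tr\big[(\Pi_IE_\nu\Pi_I\otimes\rho_\nu)\,T\big]+o(1)\le\|T\|\,\Tr\,\Pi_I+o(1),
\label{measbound}
\end{equation}
where $T=\int_I\dd b\int\dd\phi\,\ket\Psi\bra\Psi\otimes(\ket\psi\bra\psi)^{\otimes L}$.

Averaging over the phase of $\phi$ makes $T$ block diagonal in the total number $n$ of excitations. The component of $\ket\Psi\ket\psi^{\otimes L}$ in this block is $\sum_k\sqrt{w_ku_{n-k}}\ket{\phi^k}\ket{\phi^{n-k}}$. For fixed $b$ this is $\sqrt{(w*u)_n}$ times the image of $\ket{\phi^n}$ under an isometry. By Eq.~(\ref{schur}),
\begin{equation}
\|T\|\le\max_n\frac1{D_n}\int_I\dd b\,(w*u)_n .
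\end{equation}
Changing the variable from $b$ to $\kappa+Lb$ and using Eq.~(\ref{gauss}), we bound the integral by $[1+o(1)]/[m\min_I(R+\lambda)]$. It is $O(e^{-cm^{1/6}})$ unless $n$ lies within $m^{2/3}$ of the range of $\kappa+Lb$ on $I$. With $I=[b_0,b_1]$, such $n$ satisfy $n\ge mb_0[r(b_0)+\lambda]-o(m)$. On the other hand,
\begin{equation}
\Tr\,\Pi_I\le[1+o(1)]\,\frac{[mb_1r(b_1)]^{d-2}}{(d-2)!}\;m\int_I\dd b\,R .
\end{equation}
Substitution in Eq.~(\ref{measbound}) proves Eq.~(\ref{local}) with $\Theta=R\,r^{d-2}/[(R+\lambda)(r+\lambda)^{d-2}]$.

We now turn to the measurement (\ref{povm}), which is complete by Eq.~(\ref{schur}). Fix $b\in(0,1)$. At a cost $o(1)$ in fidelity we keep only the typical $k$ in $\ket\Psi$. For these, $y_k=[1+o(1)]/(mR)$ by Eq.~(\ref{gauss}). The ends of the interval $[0,1]$ contribute negligibly to $y_k$, because $w_k$ is unimodal in $b$. Indeed, $ab\,\partial_b\ln w_k$ equals $k$ minus the mean of $w$, and that mean increases with $b$.

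Write $\hat b=b+\delta$ and $\langle\hat\phi|\phi\rangle=\sqrt{1-\epsilon}\,e^{i\theta}$. The angle $\theta$ is uniform. The variable $\epsilon$ has density $(d-2)\epsilon^{d-3}$, and vanishes if $d=2$. Put $Y=\delta^2/(4ab)+ab\,\theta^2$. For $\delta,\theta=O(m^{-1/2})$ and $\epsilon=O(1/m)$, Eq.~(\ref{gauss}) and dominated convergence give
\begin{equation}
|\langle\Xi|\Psi\rangle|^2\simeq\frac{mR\,(mbr)^{d-2}}{(d-2)!}\,e^{-m(RY+br\epsilon)},\qquad
|\langle\hat\psi|\psi\rangle|^{2L}\simeq e^{-m\lambda(Y+b\epsilon)} .
\end{equation}
The fidelity is the integral of the product of these two quantities. After rescaling, the integral over $\delta$ and $\theta$, with measure $\dd\delta\,\dd\theta/2\pi$, contributes $1/[m(R+\lambda)]$. The integral over $\epsilon$ contributes $(d-2)!/[mb(r+\lambda)]^{d-2}$. Fatou's lemma therefore gives $\liminf{\cal F}\ge\Theta(b)$, and Eq.~(\ref{measmean}) follows.

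\end{document}
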